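\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bL}{\mathbf{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\title{A closed-form correlation decay recursion for counting list-colorings of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Gamarnik and Katz on deterministic approximate counting of list colorings. Their theorem concerns triangle-free graphs in which each list is larger than the degree of its node by a factor $\alpha>2.8432\ldots$, plus a large constant. Our proof covers every graph and every $\alpha>2$, and needs no additive constant. The running times are the same as theirs: the algorithm is an FPTAS when the lists have bounded size, and takes time $2^{O(\log^2 n)}$ in general.

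The algorithm iterates a known recursion for the ratio of two marginal probabilities. The new step is to write each factor of this recursion in terms of the more likely of the two colors. Correlation decay then follows in a few lines from the inequality $\log z\le z-1$. No potential function, gradient estimate, zero-free region or linear program is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the approximate counting of list colorings. Every node of a graph comes with a list of permitted colors, and we ask in how many ways a color can be chosen from each list so that adjacent nodes get different colors. Exact counting is $\#P$-hard already when all lists consist of the same $q$ colors. In that case rapidly mixing Markov chains give randomized approximation schemes for $q>2\Delta$ (Jerrum~\cite{Jerrum}) and $q>\frac{11}{6}\Delta$ (Vigoda~\cite{Vigoda}), where $\Delta$ is the maximum degree.

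Deterministic algorithms came from the correlation decay method of Bandyopadhyay and Gamarnik~\cite{BG} and Weitz~\cite{Weitz}. Gamarnik and Katz~\cite{GK} applied it to triangle-free graphs in which a node of degree $m$ has at least $\alpha m+\beta$ colors, where $\alpha>\alpha^{**}=2.8432\ldots$ and $\beta$ is a large constant. They obtained a Fully Polynomial Time Approximation Scheme (FPTAS) for lists of bounded size, and a $2^{O(\log^2n)}$ time algorithm for arbitrary lists. Lu and Yin~\cite{LuYin} refined the analysis to about $2.58\Delta+1$ colors. Later progress on bounded degree graphs used other tools. Zero-free regions of the partition function led to $e\Delta+1$ colors~\cite{BDPR}, to $2\Delta$ colors~\cite{LSS}, and slightly below~\cite{BBR}. Linear programs built from couplings reached the Markov chain bounds~\cite{CFGZZ}. Very recently Yin and Zhang~\cite{YinZhang} achieved polynomial time for $q\ge(2+\epsilon)\Delta$ with no bound on $\Delta$.

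Here we look for the most direct proof of the theorem of Gamarnik and Katz. We establish both of its running time bounds, with the list size of each node compared only to its own degree, as in~\cite{GK}. The argument turns out to work for all graphs and all $\alpha>2$.

Our starting point is an identity of Gamarnik, Katz and Misra~\cite{GKM}. It expresses the ratio of two marginal probabilities at a node as a product of factors $(1-x_a)/(1-x_b)$, where $x$ is the marginal distribution at a neighbor in a smaller instance. They used it to prove strong spatial mixing, and noted that their result does not directly give an FPTAS. One difficulty is that ratios estimated separately for each pair of colors need not come from any probability vector. In the work closest to ours, Li and Yang~\cite{LiYang} overcome this by maintaining a polytope of candidate marginal vectors and bounding each factor with a linear-fractional program. We show that the inconsistency needs no repair. There is an explicit formula for the factor that is exact on the true ratios and contracts errors on \emph{arbitrary} estimates. This formula and its analysis (Proposition~\ref{prop:contraction}) are our contribution. The reduction to marginals, the truncation of estimates at an a priori bound, and the scaling of errors by the degree all follow~\cite{GK}. The proof uses no outside results.

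Section~\ref{section:main} fixes the notation and states the theorem. Section~\ref{section:prelim} derives the ratio recursion and a bound on the marginals. The algorithm is described in Section~\ref{section:algorithm}, and its accuracy is proved in Section~\ref{section:CD}, which completes the proof. Section~\ref{section:extensions} gives two extensions, Section~\ref{section:comparison} compares the argument with earlier ones, and Section~\ref{section:conclusions} concludes.

\section{Definitions and the main result}\label{section:main}

Let $\G=(V,E)$ be a simple graph, with degrees $\Delta(v)$ and maximum degree $\Delta$. Let $\bL=(L(v),v\in V)$ be lists of colors from $\{1,\ldots,q\}$, and put $\|\bL\|=\max_v|L(v)|$. A list coloring $c$ assigns a color $c(v)\in L(v)$ to each node, with $c(u)\ne c(v)$ on every edge $(u,v)$. We write $Z(\G,\bL)$ for the number of list colorings, which is $1$ for the graph with no nodes, and $\pr_{\G,\bL}$ for the uniform distribution on them. The size of the instance is $n=\max\{|V|,|E|,q\}$. Logarithms are natural, and $z_+=\max\{z,0\}$.

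Fix a constant $\alpha>2$. We call the pair $(\G,\bL)$ \emph{admissible} if
\begin{align}\label{eq:admissible}
|L(v)|\ge\max\{1,\alpha\Delta(v)\}\qquad\text{for every }v\in V.
\end{align}
Then $|L(v)|>\Delta(v)$ for all $v$, so any choice of a color at one node extends greedily to a list coloring. Hence the ratios
\begin{align*}
R_{ab}(\G,\bL,v)=\frac{\pr_{\G,\bL}(c(v)=a)}{\pr_{\G,\bL}(c(v)=b)},\qquad a,b\in L(v),
\end{align*}
are well defined and positive. We assume that the input has $\|\bL\|\ge2$, since otherwise $Z(\G,\bL)=1$.

\begin{theorem}\label{theorem:main}
For every fixed $\alpha>2$ there is a deterministic algorithm which, given an admissible pair $(\G,\bL)$ and $\delta\in(0,1)$, computes $\hat Z$ with
\begin{align*}
1-\delta\le\frac{\hat Z}{Z(\G,\bL)}\le1+\delta
\end{align*}
in time $(n/\delta)^{O(\log\|\bL\|)}$. In particular, it is an FPTAS when $\|\bL\|$ is bounded by a constant. With no restriction on $\|\bL\|$, it runs in time $2^{O(\log^2n)}$ whenever $1/\delta$ is at most polynomial in $n$.
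\end{theorem}

Every pair satisfying the hypotheses of~\cite[Theorem~1]{GK} is admissible, so that theorem is a special case. (In~\cite{GK} the dependence on $\delta$ is absorbed by padding the instance until $n\ge C/\delta$.)

\section{Preliminary technical results}\label{section:prelim}

\subsection{Basic recursion}

Let $(\G,\bL)$ be admissible, let $v$ be a node with neighbors $v_1,\ldots,v_m$, and let $\G_v$ be the graph with $v$ deleted. A \emph{reduction} of $(\G,\bL)$ at $v$ is a pair obtained by deleting $v$ and removing at most one color from the list of each $v_k$.

\begin{lemma}\label{lemma:reduction}
Every reduction of an admissible pair is admissible.
\end{lemma}

\begin{proof}
The degree of $v_k$ becomes $\Delta(v_k)-1$, and its list keeps at least $\alpha\Delta(v_k)-1\ge\alpha(\Delta(v_k)-1)+1$ colors. The other nodes are unaffected.
\end{proof}

For $a,b\in L(v)$ we use two kinds of reductions. In $(\G_v,\bL_a)$, the color $a$ is removed from the lists of all the neighbors. In $(\G_v,\bL_{k,a,b})$, the color $a$ is removed from the lists of $v_1,\ldots,v_{k-1}$, the color $b$ is removed from the lists of $v_{k+1},\ldots,v_m$, and the list of $v_k$ is unchanged. Removing a color that is absent has no effect.

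Exactly $Z(\G_v,\bL_a)$ colorings of $(\G,\bL)$ have $c(v)=a$. Therefore $R_{ab}(\G,\bL,v)=Z(\G_v,\bL_a)/Z(\G_v,\bL_b)$, and for every $b\in L(v)$
\begin{align}\label{eq:cavity}
Z(\G,\bL)=Z(\G_v,\bL_b)\sum_{a\in L(v)}R_{ab}(\G,\bL,v).
\end{align}
So it is enough to approximate the ratios. They satisfy the following identity from~\cite{GKM}.

\begin{prop}\label{prop:recursion}
For all $a,b\in L(v)$,
\begin{align}\label{eq:recursion}
R_{ab}(\G,\bL,v)=\prod_{k=1}^m\frac{1-\pr_{\G_v,\bL_{k,a,b}}(c(v_k)=a)}{1-\pr_{\G_v,\bL_{k,a,b}}(c(v_k)=b)}.
\end{align}
\end{prop}

\begin{proof}
For $0\le k\le m$, let $N_k$ count the list colorings of $\G_v$ in which $v_1,\ldots,v_k$ avoid $a$ and $v_{k+1},\ldots,v_m$ avoid $b$. By Lemma~\ref{lemma:reduction}, $N_k>0$. Among the colorings of $(\G_v,\bL_{k,a,b})$, exactly $N_k$ have $c(v_k)\ne a$ and exactly $N_{k-1}$ have $c(v_k)\ne b$. Thus the $k$-th factor is $N_k/N_{k-1}$, and the product is $N_m/N_0=Z(\G_v,\bL_a)/Z(\G_v,\bL_b)$.
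\end{proof}

\subsection{An upper bound}

With degrees taken in $\G$, put
\begin{align}\label{eq:s}
s_k=|L(v_k)|-\Delta(v_k),\qquad\text{so that}\qquad s_k\ge(\alpha-1)\Delta(v_k)\ge1.
\end{align}

\begin{lemma}\label{lemma:bound}
For every color $i$ we have $\pr_{\G_v,\bL_{k,a,b}}(c(v_k)=i)\le 1/(s_k+1)$.
\end{lemma}

\begin{proof}
In this pair $v_k$ has the list $L(v_k)$ and $\Delta(v_k)-1$ neighbors. Given the colors of all other nodes, $c(v_k)$ is therefore uniform on a set of at least $s_k+1$ colors.
\end{proof}

\section{Algorithm and complexity}\label{section:algorithm}

\subsection{Description of the algorithm}

To iterate (\ref{eq:recursion}) we must express a factor $(1-x_a)/(1-x_b)$ through the ratios $x_i/x_j$. If $b$ is the more likely of the two colors, we write
\begin{align*}
\frac{1-x_a}{1-x_b}=1+\frac{x_b-x_a}{1-x_b}=1+\frac{1-x_a/x_b}{\sum_{i\ne b}x_i/x_b}.
\end{align*}
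If $a$ is the more likely one, we do the same for the reciprocal. The next definition combines the two cases.

Let $S$ be a set of colors, let $y=(y_{ij})_{i,j\in S}$ be any array of positive numbers, and let $s>0$. Set $y_{ij}=0$ for $i\notin S$, $j\in S$. For any two colors $a,b$ define
\begin{align}\label{eq:Psi}
D_{ab}(y)=
\begin{cases}
\dfrac{(1-y_{ab})_+}{\max\big\{s,\ \sum_{i\in S\setminus\{b\}}y_{ib}\big\}},& b\in S,\\[3ex]
0,& b\notin S,
\end{cases}
\qquad\qquad
\Psi^s_{ab}(y)=\frac{1+D_{ab}(y)}{1+D_{ba}(y)}.
\end{align}

Our estimate of the array $R(\G,\bL,v)$ at depth $d$ is an array $\Phi(\G,\bL,v,d)$ of positive numbers, indexed by $a,b\in L(v)$. For $d=0$ all its entries are $1$. For $d\ge1$,
\begin{align}\label{eq:Phi}
\Phi_{ab}(\G,\bL,v,d)=\prod_{k=1}^m\Psi^{s_k}_{ab}\big(\Phi(\G_v,\bL_{k,a,b},v_k,d-1)\big),
\end{align}
where $S=L(v_k)$ in the $k$-th factor and an empty product is $1$. The algorithm substitutes $\Phi$ for $R$ in (\ref{eq:cavity}).

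\medskip
\noindent\textbf{Algorithm CountRATIO}
\smallskip

{\tt
\noindent INPUT: An admissible pair $(\G,\bL)$ and an integer $d\ge1$.

\noindent BEGIN

Set $\hat Z=1$.

While $\G$ has a node, choose a node $v$ and a color $b\in L(v)$,

\quad multiply $\hat Z$ by $\sum_{a\in L(v)}\Phi_{ab}(\G,\bL,v,d)$, and replace $(\G,\bL)$ by $(\G_v,\bL_b)$.

\noindent END

\noindent OUTPUT: $\hat Z$.}

\subsection{Exactness on the true ratios}

\begin{lemma}\label{lemma:exact}
The $k$-th factor of (\ref{eq:recursion}) equals $\Psi^{s_k}_{ab}(r)$, where $r=R(\G_v,\bL_{k,a,b},v_k)$.
\end{lemma}

\begin{proof}
Let $x_i=\pr_{\G_v,\bL_{k,a,b}}(c(v_k)=i)$. If $b\in L(v_k)$, then $\sum_{i\ne b}r_{ib}=(1-x_b)/x_b\ge s_k$ by Lemma~\ref{lemma:bound}, and so
\begin{align*}
D_{ab}(r)=\frac{(x_b-x_a)_+}{1-x_b}.
\end{align*}
This also holds if $b\notin L(v_k)$, when both sides vanish. Thus $1+D_{ab}(r)=(1-\min\{x_a,x_b\})/(1-x_b)$. Dividing by the same identity with $a$ and $b$ exchanged gives $(1-x_a)/(1-x_b)$.
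\end{proof}

\subsection{Complexity}

\begin{prop}\label{prop:complexity}
CountRATIO runs in exact rational arithmetic in time $n^{O(1)}\|\bL\|^{O(d)}$.
\end{prop}

\begin{proof}
Since $\Delta\le\|\bL\|$, a call to $\Phi$ makes at most $\|\bL\|^3$ recursive calls, in addition to $n^{O(1)}$ operations of its own. So the computation tree has size $\|\bL\|^{O(d)}$. Once the comparisons are resolved, (\ref{eq:Phi}) is an arithmetic formula with $O(\|\bL\|^2)$ operands, each an entry of the previous level or an integer at most $\|\bL\|$. Bit lengths therefore grow by a factor $\|\bL\|^{O(1)}$ per level, and stay within $\|\bL\|^{O(d)}$. The main loop is executed $|V|$ times.
\end{proof}

\section{Correlation decay}\label{section:CD}

Put $\rho=1/(\alpha-1)<1$. The estimates converge to the true ratios at this rate.

\begin{theorem}\label{theorem:CD}
For every admissible pair $(\G,\bL)$, node $v$, colors $a,b\in L(v)$ and $d\ge0$,
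\begin{align*}
\big|\log\Phi_{ab}(\G,\bL,v,d)-\log R_{ab}(\G,\bL,v)\big|\le\Delta(v)\rho^d.
\end{align*}
\end{theorem}

We begin by deducing the main result.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:reduction} all pairs met by CountRATIO are admissible. By (\ref{eq:cavity}), the algorithm would return $Z(\G,\bL)$ if it used $R$ in place of $\Phi$. By Theorem~\ref{theorem:CD}, using $\Phi$ changes the logarithm of each multiplier by at most $\rho^d$ times the current degree of the node being deleted. These degrees add up to $|E|$, so
\begin{align*}
|\log\hat Z-\log Z(\G,\bL)|\le n\rho^d.
\end{align*}
Choose $d=O(\log(n/\delta))$ with $n\rho^d\le\delta/2$. The accuracy follows from $1-\delta\le e^{-\delta/2}$ and $e^{\delta/2}\le1+\delta$. Proposition~\ref{prop:complexity} gives the time bound $(n/\delta)^{O(\log\|\bL\|)}$, and $\|\bL\|\le n$ gives the last assertion.
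\end{proof}

Theorem~\ref{theorem:CD} rests on a property of the formula (\ref{eq:Psi}) that does not involve graphs.

\begin{prop}\label{prop:contraction}
Let $y$ and $r$ be positive arrays on $S$ such that $r_{ij}r_{ji}=1$ and $|\log y_{ij}-\log r_{ij}|\le\eta$ for all $i,j\in S$. Then for every $s>0$ and all colors $a,b$,
\begin{align*}
\big|\log\Psi^s_{ab}(y)-\log\Psi^s_{ab}(r)\big|\le\eta/s.
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theorem:CD}]
We use induction on $d$. By Lemma~\ref{lemma:bound} each of the $\Delta(v)$ factors in (\ref{eq:recursion}) lies in $[1/2,2]$, which settles $d=0$. For $d\ge1$, compare (\ref{eq:Phi}) with (\ref{eq:recursion}) factor by factor. The induction hypothesis for $(\G_v,\bL_{k,a,b})$ lets us apply Proposition~\ref{prop:contraction} with $\eta=(\Delta(v_k)-1)\rho^{d-1}$. By Lemma~\ref{lemma:exact} and (\ref{eq:s}), the logarithms of the two $k$-th factors then differ by at most
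\begin{align}\label{eq:step}
\frac{\Delta(v_k)-1}{s_k}\,\rho^{d-1}\le\rho^d.
\end{align}
Summing over $k$ completes the induction.
\end{proof}

It remains to prove the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
We first show that for all $a,b$
\begin{align}\label{eq:D}
|D_{ab}(y)-D_{ab}(r)|\le\eta/s.
\end{align}
We may assume $b\in S$. Let $N\ge s$ be the denominator of $D_{ab}(r)$. The denominator of $D_{ab}(y)$ is at most $e^\eta N$, and $y_{ab}\le e^\eta r_{ab}$. Hence
\begin{align*}
D_{ab}(y)\ge\frac{(1-e^\eta r_{ab})_+}{e^\eta N}=\frac{(e^{-\eta}-r_{ab})_+}{N}\ge D_{ab}(r)-\frac{1-e^{-\eta}}{N}\ge D_{ab}(r)-\frac{\eta}{s}.
\end{align*}
The same computation applies with $y$ and $r$ exchanged, and (\ref{eq:D}) follows.

Since $\Psi^s_{ba}=1/\Psi^s_{ab}$, it suffices to bound $\log\Psi^s_{ab}(y)-\log\Psi^s_{ab}(r)$ from above. This difference equals
\begin{align*}
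\log\frac{1+D_{ab}(y)}{1+D_{ab}(r)}+\log\frac{1+D_{ba}(r)}{1+D_{ba}(y)},
\end{align*}
and each of the two terms is at most $\eta/s$, by (\ref{eq:D}) and $\log z\le z-1$. If $D_{ab}(y)=0$ or $D_{ba}(r)=0$, then one term is nonpositive and we are done. Otherwise $a,b\in S$, $y_{ab}<1$ and $r_{ba}<1$, and the sum of the two terms is at most
\[
D_{ab}(y)+D_{ba}(r)\le\frac{(1-y_{ab})+(1-r_{ba})}{s}\le\frac{-\log y_{ab}-\log r_{ba}}{s}=\frac1s\log\frac{r_{ab}}{y_{ab}}\le\frac{\eta}{s}.\qedhere
\]
\end{proof}

\section{Extensions: smaller lists}\label{section:extensions}

The proof of Theorem~\ref{theorem:main} is complete. With small changes it also recovers two thresholds that Liu, Sinclair and Srivastava~\cite{LSS} obtained for bounded degree graphs through zero-freeness.

\subsection{The case $\alpha=2$}

\begin{coro}
If (\ref{eq:admissible}) holds with $\alpha=2$, then $Z(\G,\bL)$ can be approximated within a factor $1\pm\delta$ in time $(n/\delta)^{O(\Delta\log\|\bL\|)}$ for $\Delta\ge1$. In particular, there is an FPTAS for counting $q$-colorings for fixed $q\ge2\Delta$.
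\end{coro}

\begin{proof}
Sections~\ref{section:prelim} and~\ref{section:algorithm} use only $\alpha\ge2$. Now $s_k\ge\Delta(v_k)$, so (\ref{eq:step}) holds with $\rho=\Delta/(\Delta+1)$. It then suffices to take $d=O(\Delta\log(n/\delta))$.
\end{proof}

\subsection{Triangle-free graphs}

Let $\alpha^*=1.763\ldots$ solve $\alpha e^{-1/\alpha}=1$. For triangle-free graphs we can replace Lemma~\ref{lemma:bound} by a sharper bound, whose proof follows~\cite{GK,GKM}.

\begin{coro}
For every $\alpha>\alpha^*$ there is $\beta$ such that the conclusions of Theorem~\ref{theorem:main} hold for all triangle-free pairs with $|L(v)|\ge\alpha\Delta(v)+\beta$ for every $v$.
\end{coro}

\begin{proof}
Fix a rational $\theta$ with $1/\alpha<\theta<e^{-1/\alpha}$. Take $\beta\ge2$ so large that $\theta\beta\ge1$ and $(1-1/\beta)^{\beta/\alpha}\ge\theta$. The hypothesis is preserved by reductions, because $\alpha>1$. We claim that it implies $\pr_{\G,\bL}(c(u)=i)\le1/(\theta\ell)$ for every node $u$ and color $i$, where $\ell=|L(u)|$.

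At most $Z(\G_u,\bL)$ colorings have $c(u)=i$. Also $Z(\G,\bL)/Z(\G_u,\bL)$ is the expected number of colors of $L(u)$ left unused by the neighbors of $u$ in a uniform coloring of $\G_u$. So we must show that this expectation is at least $\theta\ell$. Condition on the colors of the nodes of $\G_u$ that are not neighbors of $u$. As there are no triangles, the $m\le\ell/\alpha$ neighbors then have independent colors, uniform on sets $K_1,\ldots,K_m$ of size at least $\beta$. By the inequality of arithmetic and geometric means, and since $(1-1/z)^z$ increases with $z$, the conditional expectation is
\begin{align*}
\sum_{j\in L(u)}\ \prod_{k:\,j\in K_k}\Big(1-\frac1{|K_k|}\Big)\ge\ell\prod_{k=1}^m\Big(1-\frac1{|K_k|}\Big)^{|K_k|/\ell}\ge\ell\Big(1-\frac1\beta\Big)^{\beta m/\ell}\ge\theta\ell.
\end{align*}
This proves the claim. Hence Lemma~\ref{lemma:bound} holds with $s_k=\theta|L(v_k)|-1\ge\theta\alpha\Delta(v_k)\ge1$. With these $s_k$, Sections~\ref{section:algorithm} and~\ref{section:CD} apply with $\rho=1/(\theta\alpha)<1$.
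\end{proof}

\section{Comparison with earlier proofs}\label{section:comparison}

Gamarnik and Katz~\cite{GK} estimate individual marginals, and bound the errors in the numerator and the denominator of their recursion separately. This costs a factor of two. With the trivial bound of Lemma~\ref{lemma:bound} that approach needs $\alpha>3$, and triangle-freeness is what brings the constant down to $\alpha^{**}$. Their proof also needs lower bounds on the marginals and on their estimates, and a multivariate gradient computation. Lu and Yin~\cite{LuYin} improve the constant by adding a potential function to this type of analysis. In (\ref{eq:Psi}) the factor of two does not arise, because at most one of $D_{ab}(r)$ and $D_{ba}(r)$ is nonzero. The trivial bound is then sufficient.

The saving of this factor is not new in itself. For pairs of true marginal vectors it appears in~\cite{GKM} and in Yin~\cite{Yin}. Li and Yang~\cite{LiYang} obtain the coefficient $1/s$ of Proposition~\ref{prop:contraction} for all vectors in their polytopes. Their coloring theorem concerns sparse random graphs, but we expect their method to give Theorem~\ref{theorem:main} as well, and we claim no priority for the constant $2$. That route requires a contraction lemma in the Hilbert metric, a polynomial time solver for linear-fractional programs, and outward rounding of the computed bounds. Here the formula (\ref{eq:Psi}) and Proposition~\ref{prop:contraction} replace all three.

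The proofs in~\cite{BDPR,LSS,BBR} run an induction in the complex plane, and then invoke Barvinok's interpolation method~\cite{Barvinok} and the algorithm of Patel and Regts~\cite{PR}. These results, like those of~\cite{CFGZZ}, are stated for bounded degree, so they address only the first of the two running time bounds. For identical lists and unbounded degree, the running time of Yin and Zhang~\cite{YinZhang} is better than ours. Their proof combines a compressed series expansion with extrapolation through a zero-free region, and is considerably longer.

\section{Conclusions}\label{section:conclusions}

We have derived the theorem of Gamarnik and Katz, for all graphs and all $\alpha>2$, from a telescoping identity, the trivial bound on a marginal, and one elementary inequality. We have not considered the extension to Markov random fields in~\cite{GK}. Two questions remain. Is there a closed-form recursion that contracts on general graphs for some $\alpha<2$, where~\cite{BBR,CFGZZ} succeed by other means? And can the factor $\log\|\bL\|$ in the exponent be removed by an equally short argument?

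\end{document}
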